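\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\let\eps=\varepsilon
\let\phi=\varphi
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Antidirected trees in digraphs without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontogeorgiou, Santos and Stein proved that, asymptotically, a dense digraph contains every balanced antidirected tree with $k$ arcs and polylogarithmic maximum degree, provided that for some integer $\ell\ge2$ its minimum semidegree exceeds $\ell k/(2\ell-1)$ and its maximum out- and in-degree exceed $(\ell-1)k$. Their proof uses the regularity method.

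We give a short elementary proof. The regularity method is replaced by one exchange argument: among suitable partial embeddings of the tree, we take one whose unused vertices span the most edges. The deepest result we quote is Chernoff's bound. The same proof allows the tree to have polynomial maximum degree and to be somewhat unbalanced.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph of minimum degree $k$ contains every tree with $k$ edges, since the tree can be embedded greedily. If the tree has small maximum degree, about half of this minimum degree is often enough. The model result concerns spanning trees.

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thm:KSS}
Given $\gamma>0$, there is $c>0$ such that, for large $n$, each $n$-vertex tree of maximum degree at most $cn/\log n$ is a subgraph of each $n$-vertex graph of minimum degree at least $(\frac12+\gamma)n$.
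\end{theorem}

For a smaller tree, with $k$ edges say, a minimum degree below $k$ does not even guarantee a component that is large enough. Havet, Reed, Stein and Wood~\cite{HRSW} proposed to ask in addition for one vertex of large degree. Besomi, Pavez-Sign\'e and Stein~\cite{BPS} showed that in dense graphs, minimum degree $2k/3$ with maximum degree $k$ asymptotically suffices for trees of small maximum degree, as does minimum degree $k/2$ with maximum degree $2k$.

Both lines of research have counterparts for digraphs, in which the minimum semidegree $\delta^0(D)$ takes the role of the minimum degree. Kathapurkar and Montgomery~\cite{KM} proved the digraph version of Theorem~\ref{thm:KSS}, without using the regularity lemma. For smaller trees there is the following result. Here $\Delta(D)$ is the smaller of the maximum outdegree and the maximum indegree of the host $D$, while $\Delta(T)$ is the maximum degree of the tree underlying $T$. An oriented tree is \emph{antidirected} if all its vertices are sources or sinks, and is then \emph{balanced} if the two kinds are equal in number.

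\begin{theorem}[Kontogeorgiou, Santos and Stein~\cite{KoSaSt}]\label{thm:source}
Let $\gamma>0$, let $c\in\mathbb R$ and let $\ell\ge2$ be an integer. Let $n$ be sufficiently large, let $k\ge\gamma n$, and let $D$ be an $n$-vertex digraph with
\begin{equation}\label{eq:hyp}
\delta^0(D)\ge\Big(\frac{\ell}{2\ell-1}+\gamma\Big)k\qquad\text{and}\qquad\Delta(D)\ge(1+\gamma)(\ell-1)k.
\end{equation}
Then $D$ contains every balanced antidirected tree $T$ with $k$ arcs and $\Delta(T)\le(\log n)^c$.
\end{theorem}

The proof in~\cite{KoSaSt}, which is the only one we are aware of, builds on work of Stein and Z\'arate-Guer\'en~\cite{SZ} on oriented graphs. It applies the diregularity lemma, finds a matching in the reduced digraph, distributes the pieces of the tree over this matching in a balanced way, and embeds them into regular pairs. The recent short proof of the Erd\H os--S\'os conjecture extends to antidirected trees~\cite{RS,SSW}, but that result needs average outdegree above $k-1$, which \eqref{eq:hyp} does not provide.

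Our aim is to prove Theorem~\ref{thm:source} directly. We need no regular pairs, no reduced digraph, no matching and no distribution of the pieces. At no extra cost, the argument gives a little more.

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there are $\xi>0$ and $n_0\in\mathbb N$ such that the following holds for all integers $\ell\ge2$, $n\ge n_0$ and $k\ge\gamma n$. Let $T$ be an antidirected tree with $k$ arcs and $\Delta(T)\le n^\xi$ that has at most $\frac{\ell k}{2\ell-1}$ sources and at most $\frac{\ell k}{2\ell-1}$ sinks. Then every $n$-vertex digraph $D$ satisfying \eqref{eq:hyp} contains $T$.
\end{theorem}

Theorem~\ref{thm:main} implies Theorem~\ref{thm:source}. Indeed, \eqref{eq:hyp} forces $(\ell-1)k<n$, and so $\ell\le1+1/\gamma$. For large $n$ we therefore have $k\ge2\ell-1$, which is equivalent to $\frac{k+1}2\le\frac{\ell k}{2\ell-1}$. We also have $(\log n)^c\le n^\xi$ for large $n$.

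\section{Overview of the proof and organisation of the paper}\label{sec:overview}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

We split each vertex of $D$ into an out-copy and an in-copy, and divide the resulting bipartite graph along its sparse cuts. This yields components whose minimum degree $\delta$ is almost $\delta^0(D)$. As in~\cite{KoSaSt}, the main case is that some component involves noticeably more than $k$ vertices of $D$.

In this case we cut $T$ into small pieces. With the help of a small reservoir, any piece can be placed almost entirely inside any dense subgraph of the unused part of the component. So the only danger is that the set $W$ of unused vertices spans too few edges. We show that if $W$ starts to become sparse, then moving one piece makes it denser again.

Think of the number of neighbours that a vertex has in $W$ as its price. If $W$ is sparse, then the used vertices have a total price of at least about $\delta|W|$. Moreover, most edges inside $W$ have a very cheap end, so $W$ contains a dense subgraph in which one whole side, say the side for the sinks, is very cheap. Placing a piece there costs at most about $|W|$ for each of its sources. Since $T$ has noticeably fewer than $\delta$ sources, some piece is cheaper there than where it is now. Moving this piece increases the number of edges among the unused vertices. The argument is modelled on the textbook proof, by augmenting paths of length three, that a graph of minimum degree $\delta$ and order at least $2\delta$ has a matching of size $\delta$. We have not seen it used for trees in this way.

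If all components are small, then a vertex of large degree has many neighbours in each of $\ell$ components. Here we follow the plan of~\cite{KoSaSt}: we map a cutvertex of $T$ to this vertex, send each of the remaining forests to the least obstructed component, and prefer vertices that belong to no other component. We observe that a greedy embedding is enough to carry out this plan.

The auxiliary ideas are known, although we prove the versions we need. For the bipartite representation of antidirected walks, see for instance~\cite{BBJK}. Cut-density was introduced by Conlon, Fox and Sudakov~\cite{CFS}, and Lemmas~\ref{lem:components} and~\ref{lem:reservoir} are close to lemmas that Pokrovskiy~\cite{P} used for tree embeddings. Reservoirs are familiar from the work of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Lemma~\ref{lem:split} is a variant of lemmas from~\cite{HRSW,KoSaSt}, and Lemma~\ref{lem:cut} is a simple form of the tree partitions in~\cite{LKS}. Alon, Krivelevich and Sudakov~\cite{AKS} embed the pieces of a tree in subgraphs found among the unused vertices, and the first few levels of a piece are used for travelling through the host in~\cite{BPS,SZ}.

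\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains notation and two lemmas on trees. In Section~\ref{sec:components} we find the components and the reservoir. The exchange argument is in Section~\ref{sec:large}, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Digraphs have no loops or repeated arcs, but opposite arcs are allowed. The \emph{minimum semidegree} $\delta^0(D)$ is the least of all out- and indegrees in $D$. For a graph $G$ we write $|G|$ for its order, $e_G(X)$ for the number of edges inside a set $X$, and $e_G(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.

Throughout, $D$ is a digraph on $n$ vertices and $H$ is its \emph{bipartite representation}. This is the graph with \emph{sides} $V^+=\{v^+:v\in V(D)\}$ and $V^-=\{v^-:v\in V(D)\}$ that has an edge $v^+w^-$ for each arc $(v,w)$ of $D$. Thus $\delta(H)=\delta^0(D)$. We set $\pi(v^+)=\pi(v^-)=v$, and write $\pi(F)$ for $\pi(V(F))$ if $F\subseteq H$. A vertex $x$ of $H$ lies \emph{over} $\pi(x)$, and over every set containing $\pi(x)$. Note that distinct vertices on one side lie over distinct vertices of $D$.

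Let $T$ be an antidirected tree with at least one arc. An \emph{embedding} of a subforest $T'$ of $T$ is a map $\phi\colon V(T')\to V(H)$ that sends sources of $T$ to $V^+$, sinks of $T$ to $V^-$ and adjacent vertices to adjacent vertices, and for which $\pi\circ\phi$ is injective. An embedding of $T$ gives a copy of $T$ in $D$. The vertices of $D$ in the image of $\pi\circ\phi$ are \emph{used}, and a vertex of $H$ is \emph{free} if it lies over an unused vertex.

\subsection{Trees}

Orientations play no role in the next two lemmas. In a rooted tree, each vertex counts as one of its own descendants. The first lemma is for the case of small components.

\begin{lemma}\label{lem:split}
Let $\ell\ge2$ and $b\ge1$ be integers. Every tree $T$ with at most $(2\ell-1)b$ edges has a vertex $z$ such that the components of $T-z$ can be grouped into at most $\ell$ forests, each of order at most $\ell b$. If $\ell\ge3$, we may also require that at most one forest has order greater than $(\ell-1)b$.
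\end{lemma}

\begin{proof}
Root $T$. Let $z$ be a deepest vertex with more than $(\ell-1)b$ descendants, or the root if there is no such vertex. The component of $T-z$ containing the root, if any, has order at most $\ell b$, and all others have order at most $(\ell-1)b$. List the components, starting with that of the root. The first forest is the longest initial segment of total order at most $\ell b$.

Suppose that some components remain. If $\ell=2$, then the first forest has more than $b$ vertices, and the remaining components form a second forest of order less than $2b$. If $\ell\ge3$, we take the next component as the second forest. The first two forests have more than $\ell b$ vertices together, so the remaining components form a third forest of order less than $(\ell-1)b$.
\end{proof}

The second lemma provides the pieces for the case of a large component.

\begin{lemma}\label{lem:cut}
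Let $m,r\ge1$. Every tree $T$ has a nonempty set $S$ of at most $2r(|T|/m+1)$ vertices such that each component of $T-S$ has order at most $m$, and has either exactly one neighbour in $S$, or exactly two, whose distance in $T$ is at least $r$.
\end{lemma}

\begin{proof}
Root $T$. As long as more than $m$ vertices remain, mark a deepest vertex that has more than $m$ remaining descendants, and delete these descendants. Let $S_0$ consist of the root and the marked vertices. Then $|S_0|\le|T|/m+1$, and the components of $T-S_0$ have order at most $m$.

Let $T_0$ be the smallest subtree containing $S_0$, and obtain $S_1$ from $S_0$ by adding all vertices of degree at least $3$ in $T_0$. As all leaves of $T_0$ lie in $S_0$, we have $|S_1|\le2|S_0|$, and $S_1$ divides $T_0$ into $|S_1|-1$ paths. Obtain $S$ from $S_1$ by adding the vertices of those paths that have length less than $r$. Then $|S|\le r|S_1|$. A component of $T-S$ that avoids $T_0$ has one neighbour in $S$. Any other component meets $T_0$ in the interior of one of the longer paths, and its neighbours are the two ends of that path.
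\end{proof}

\subsection{Two standard facts}

The first fact follows by repeatedly deleting vertices of degree less than $d$. The second is Chernoff's bound.

\begin{fact}\label{fact:mindeg}
For $d>0$, every graph with at most $N$ vertices and at least $dN$ edges has a nonempty subgraph of minimum degree at least $d$.
\end{fact}

\begin{fact}[{see \cite[Theorem 2.1]{JLR}}]\label{fact:chernoff}
A binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\end{fact}

\section{Robust Components}\label{sec:components}

Call a nonempty subgraph $P$ of $H$ \emph{$\rho$-robust} if $\delta(P)\ge\rho n$ and
\[
e_P(X,V(P)\setminus X)\ge\rho\,|X|\,|V(P)\setminus X|\qquad\text{for all }X\subseteq V(P).
\]
We first show that robust subgraphs cover most of $H$, with little loss in the degrees.

\begin{lemma}\label{lem:components}
Let $0<\alpha<1$ and suppose that $\delta^0(D)\ge3\alpha n$. Then all but at most $\alpha n$ vertices of $H$ can be covered by a family $\mathcal C$ of disjoint nonempty subgraphs such that each $C\in\mathcal C$ satisfies $\delta(C)\ge\delta^0(D)-2\alpha n$ and is contained in an $(\alpha^3/4)$-robust subgraph of $H$.
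\end{lemma}

\begin{proof}
Given a partition of $V(H)$, call a pair of vertices \emph{crossing} if they lie in different parts. Choose a partition that minimises
\[
(\text{number of crossing edges})-\frac{\alpha^2}4\,(\text{number of crossing pairs}).
\]
Splitting a part cannot decrease this quantity, so $e_H(X,Y)\ge\frac{\alpha^2}4|X||Y|$ whenever $X$ and $Y$ partition a part. Comparing with the trivial partition, we see that there are at most $\frac{\alpha^2}4\binom{2n}2\le\alpha^2n^2/2$ crossing edges. Hence at most $\alpha n$ vertices lie in more than $\alpha n$ crossing edges.

Delete these vertices, and let $\mathcal C$ consist of the subgraphs induced by the nonempty remainders of the parts. Each $C\in\mathcal C$ has $\delta(C)\ge\delta^0(D)-2\alpha n\ge\alpha n$. The graph $P$ induced by the whole part containing $C$ has $\delta(P)\ge\frac{\alpha^2}4(|P|-1)\ge\alpha^3n/4$, and so it is $(\alpha^3/4)$-robust.
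\end{proof}

Next we find the reservoir. For $R\subseteq V(D)$, an \emph{$R$-walk} is a walk in $H$ all of whose inner vertices lie over $R$.

\begin{lemma}\label{lem:reservoir}
For all $\alpha,\rho\in(0,1)$ there are an even integer $r\ge2$ and $\kappa\in(0,1)$ such that the following holds for large $n$. For every $\rho$-robust $P\subseteq H$ there is a set $R\subseteq V(D)$ with $|R|\le\alpha n/2$ such that any two vertices of $P$ on the same side, equal or not, are joined by at least $\kappa n^{r-1}$ $R$-walks of length $r$ in $P$.
\end{lemma}

\begin{proof}
Set $\sigma:=\rho^4/6$ and let $r\ge1/\sigma+3$ be even. All neighbourhoods and degrees are taken in $P$. For $w\in V(P)$ define sets $Z_j=Z_j(w)$ by letting $Z_1:=N(w)$ and
\[
Z_{j+1}:=\{v\in V(P):|N(v)\cap Z_j|\ge\sigma n\}.
\]
These sets alternate between the two sides of $P$. We claim that $Z_r$ is the whole side containing~$w$.

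Write $\vol(Z)$ for the sum of the degrees of the vertices in $Z$, and set $X_j:=V(P)\setminus(Z_j\cup Z_{j+1})$. By definition, $e_P(Z_j,X_j)\le\sigma n^2$. Thus
\[
\vol(Z_{j+1})-\vol(Z_j)=e_P(Z_j\cup Z_{j+1},X_j)-2e_P(Z_j,X_j)\ge\rho|Z_j||X_j|-2\sigma n^2.
\]
If $\vol(Z_j)\ge\rho^2n^2$, as is the case for $j=1$, then $|Z_j|\ge\rho^2n$. If also $|X_j|\ge\rho n/2$, then the right-hand side is at least $\sigma n^2$. Since $\vol(Z_j)$ never exceeds $n^2$, there is a $j\le1/\sigma+1$ with $|X_j|<\rho n/2$. As $\delta(P)\ge\rho n$, the set $Z_{j+2}$ is then a whole side of $P$, and so are all later sets. This proves the claim.

Put each vertex of $D$ into $R$ independently with probability $\alpha/4$. By Markov's inequality, $|R|\le\alpha n/2$ with probability at least $1/2$. There are at most $4rn^2$ sets $N(v)\cap Z_j(w)$ with $j<r$ and $v\in Z_{j+1}(w)$. By Fact~\ref{fact:chernoff}, with probability $1-o(1)$ each of them has at least $\alpha\sigma n/8$ vertices over $R$. Fix a set $R$ with both properties. Starting at any $v\in Z_r(w)$ and stepping through $Z_{r-1}(w),\dots,Z_1(w)$, we find at least $(\alpha\sigma n/8)^{r-1}$ $R$-walks of length $r$ to $w$. So we can take $\kappa:=(\alpha\sigma/8)^{r-1}$.
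\end{proof}

\section{Embedding Trees in a Large Component}\label{sec:large}

We now come to the exchange argument.

\begin{lemma}\label{lem:large}
For all $\alpha,\rho\in(0,1)$ there is $\xi\in(0,\frac12)$ such that the following holds for large $n$. Let $T$ be an antidirected tree with $\Delta(T)\le n^\xi$ that has at most $t$ sources and at most $t$ sinks. Let $C\subseteq P\subseteq H$, where $P$ is $\rho$-robust,
\[
\delta(C)\ge t+2\alpha n\qquad\text{and}\qquad|\pi(C)|\ge|T|+2\alpha n.
\]
Then $D$ contains $T$.
\end{lemma}

\begin{proof}
Let $r$, $\kappa$ and $R$ be given by Lemma~\ref{lem:reservoir}, and set
\[
\xi:=\frac1{4r},\qquad\eps:=\frac{\alpha^4}{256},\qquad\beta:=\frac{\kappa\eps}{16r}.
\]
We proceed in four steps.

\medskip
\textit{Step 1. (Preparing $T$ and $D$.)}
Let $S$ be given by Lemma~\ref{lem:cut} for $m=\beta n$ and $r$, and call the components of $T-S$ \emph{pieces}. Since $|T|\le n$, we have $|S|\le2r(1/\beta+1)$. So the set $L$ of all vertices of $T$ within distance $2r$ of $S$ satisfies
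\[
|L|\le|S|(2r+1)\sqrt n\le\beta n.
\]
Embed $T[S]$ greedily in $P$, and add the vertices used for this to $R$. Now $|R|\le\alpha n$.

Let $G$ be the graph on $\pi(C)\setminus R$ in which $v$ and $w$ are adjacent if $v^+w^-$ or $w^+v^-$ is an edge of $C$. Then
\begin{equation}\label{eq:G}
\delta(G)\ge t+\alpha n\qquad\text{and}\qquad|G|\ge|T|+\alpha n.
\end{equation}
By a \emph{partial embedding} we mean an embedding in $P$ of the subforest induced by $S$ and some of the pieces, which extends our embedding of $T[S]$, uses only vertices of $V(G)\cup R$, and uses vertices of $R$ only for vertices of $L$. In particular, it uses at most $\beta n$ vertices of $R$.

\medskip
\textit{Step 2. (Placing one piece.)}
We show that a piece can be sent to any dense unused subgraph.

\begin{claim}\label{cl:place}
Let $\phi$ be a partial embedding and let $K$ be a piece that it does not embed. Let $F\subseteq C$ be nonempty with $\delta(F)\ge\eps n/8$, and suppose that $\pi(F)$ consists of unused vertices of $G$. Then $\phi$ can be extended to $K$, as a partial embedding, so that each vertex of $K$ is mapped into $F$ or to a vertex over $R$.
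\end{claim}

To prove the claim, let $f_j(v)$ be the number of $R$-walks of length $j$ in $P$ that start at $v$ and end in $F$. Clearly $f_j(v)\le n^j$. As $F$ has at least $\eps n/8$ vertices on each side, every $v\in V(P)$ has $f_r(v)\ge\kappa\eps n^r/8=2r\beta n^r$. Set $Y_0:=V(F)$, $Y_r:=V(P)$, and
\[
Y_j:=\{v\in V(P):\pi(v)\in R\text{ and }f_j(v)\ge2j\beta n^j\}\qquad\text{for }0<j<r.
\]
Then, for $0\le j\le r$,
\begin{equation}\label{eq:down}
\text{every $v\in Y_j$ has at least $2\beta n$ neighbours in $Y_{\max\{j-1,0\}}$,}
\end{equation}
where neighbours are taken in $P$. This is clear for $j\le1$, and for $j\ge2$ it follows from
\[
2j\beta n^j\le f_j(v)\le|N_P(v)\cap Y_{j-1}|\,n^{j-1}+n\cdot2(j-1)\beta n^{j-1}.
\]

Let $s\in S$ be a neighbour of $K$, and root the tree induced by $K$ and $s$ at $s$. If $K$ has a second neighbour $s'\in S$, let $y$ be the vertex of the $s$--$s'$ path at distance $r$ from $s'$, and let $I$ be the set of inner vertices of the $y$--$s'$ path. Otherwise, let $I:=\emptyset$. For $x\in V(K)\setminus I$, let $a(x)$ be the distance from $x$ to its nearest ancestor in $I\cup\{s\}$. We embed $K$ from the root downwards, by the following rules.
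\begin{enumerate}[(a)]
\item A vertex $x\notin I$ goes to a free vertex of $Y_{\max\{r-a(x),0\}}$ adjacent to the image of its parent.
\item As soon as $y$ is embedded, $I$ goes to the inner vertices of an $R$-walk of length $r$ in $P$ from $\phi(y)$ to $\phi(s')$.
\end{enumerate}
These rules use $R$ only for $I$ and for the vertices $x$ with $a(x)<r$, all of which lie in $L$. So at any time, at most $\beta n$ vertices of $R$ and at most $|K|\le\beta n$ vertices of $\pi(F)$ are used. By \eqref{eq:down}, and since $I\cup\{s\}$ is mapped into $Y_r$, rule (a) can always be followed.

For (b), note that $\phi(y)$ and $\phi(s')$ lie on the same side, as $r$ is even. So there are at least $\kappa n^{r-1}$ walks to choose from. At most $r\beta n^{r-1}\le\kappa n^{r-1}/2$ of them have an inner vertex that is not free, and at most $r^2n^{r-2}$ have two inner vertices over the same vertex. We take any of the remaining walks. This proves Claim~\ref{cl:place}.

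\medskip
\textit{Step 3. (Choosing an extremal partial embedding.)}
Call a partial embedding \emph{good} if the set $W$ of unused vertices of $G$ satisfies $e_G(W)\ge\eps n^2$. The embedding of $T[S]$ is good, because $G$ has at least $\alpha^2n^2/2$ edges by \eqref{eq:G}. Choose a good partial embedding $\phi$ with as many pieces as possible and, subject to this, with $e_G(W)$ maximum. Note that $|W|\ge\alpha n$ by \eqref{eq:G}. Suppose for a contradiction that some piece is not embedded.

At least $\eps n^2$ edges of $C$ have both ends over $W$. So by Fact~\ref{fact:mindeg} and Claim~\ref{cl:place}, we can embed one more piece. This decreases $e_G(W)$ by at most $\beta n^2\le\eps n^2$, and the result is not good. Hence
\begin{equation}\label{eq:sparse}
\eps n^2\le e_G(W)<2\eps n^2.
\end{equation}

For $v\in V(G)$ set $d(v):=|N_G(v)\cap W|$, and for $X\subseteq V(G)$ set $d(X):=\sum_{v\in X}d(v)$. Call $v\in W$ \emph{cheap} if $d(v)\le\alpha|W|/4$. By \eqref{eq:sparse}, at most $16\eps n/\alpha^2$ vertices of $W$ are not cheap, and these span at most $128\eps^2n^2/\alpha^4=\eps n^2/2$ edges. So at least $\eps n^2/2$ edges of $G[W]$ have a cheap end. Among the corresponding edges of $C$, either at least $\eps n^2/4$ have their end in $V^-$ over a cheap vertex, or the same holds for $V^+$. We assume the former; in the other case, interchange sources and sinks below. Fact~\ref{fact:mindeg} now gives a nonempty $F\subseteq C$ with $\delta(F)\ge\eps n/8$ and $\pi(F)\subseteq W$ such that
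\begin{equation}\label{eq:cheap}
\text{every vertex of $F$ in $V^-$ lies over a cheap vertex.}
\end{equation}

\medskip
\textit{Step 4. (Moving a piece.)}
Let $K$ be an embedded piece, let $t_K$ be the number of sources of $T$ in $K$, and let $U_K$ be the set of vertices of $G$ used for $K$. Remove $K$ from $\phi$ and embed it again, applying Claim~\ref{cl:place} with $F$. Let $U'_K\subseteq W$ be the set of vertices of $G$ now used for $K$. The new set of unused vertices of $G$ is $(W\setminus U'_K)\cup U_K$, and it spans at least
\[
e_G(W)-d(U'_K)+d(U_K)-|K|^2
\]
edges. By the choice of $\phi$, this number is at most $e_G(W)$. Using \eqref{eq:cheap} and $|K|\le\beta n\le\alpha|W|/4$, we obtain
\[
d(U_K)\le d(U'_K)+|K|^2\le t_K|W|+\frac\alpha4|K||W|+|K|^2\le\Big(t_K+\frac\alpha2|K|\Big)|W|.
\]
The sets $U_K$ partition $U:=V(G)\setminus W$. Summing over all embedded pieces thus gives
\[
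e_G(U,W)=d(U)\le\Big(t+\frac{\alpha n}2\Big)|W|.
\]
On the other hand, $4\eps n^2\le\alpha n|W|/2$, and so \eqref{eq:G} and \eqref{eq:sparse} give
\[
e_G(U,W)\ge(t+\alpha n)|W|-2e_G(W)>\Big(t+\frac{\alpha n}2\Big)|W|.
\]
This contradiction shows that $\phi$ embeds all of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since \eqref{eq:hyp} forces $(\ell-1)k<n$, we may assume that $\gamma<1$ and $\ell\le1+1/\gamma$. Set $\alpha:=\gamma^2/6$, so that $\gamma k\ge6\alpha n$. Let $\xi$ be given by Lemma~\ref{lem:large} for $\alpha$ and $\rho:=\alpha^3/4$, and let $n$ be large in terms of $\gamma$.

Set $b:=\lceil k/(2\ell-1)\rceil$. Then $\delta^0(D)\ge\ell b+5\alpha n$. Let $\mathcal C$ be given by Lemma~\ref{lem:components}, and call its members \emph{components}. If some component $C$ has $|\pi(C)|\ge k+3\alpha n$, then Lemma~\ref{lem:large} with $t=\ell b$ finishes the proof. So we may assume that
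\begin{equation}\label{eq:small}
\delta(C)\ge\ell b+3\alpha n\qquad\text{and}\qquad|\pi(C)|<k+3\alpha n\qquad\text{for all }C\in\mathcal C.
\end{equation}

Lemma~\ref{lem:split} gives a vertex $z$ of $T$ and at most $\ell$ forests $J_1,J_2,\dots$, which we number so that their orders satisfy $j_1\ge j_2\ge\cdots$. We root the trees in these forests at the neighbours of $z$. Reversing all arcs of $T$ and $D$ at the outset if necessary, we may assume that $z$ is a source. Map $z$ to $u^+$, where $u$ is a vertex of maximum outdegree in $D$. By \eqref{eq:hyp}, the degree of $u^+$ is at least $(\ell-1)(k+6\alpha n)$.

There are $\ell$ components that each contain at least $\Delta(T)$ neighbours of $u^+$. Indeed, $|\mathcal C|\le1/\alpha$ by \eqref{eq:small}, so otherwise the degree of $u^+$ would be at most
\[
(\ell-1)(k+3\alpha n)+\Delta(T)/\alpha+\alpha n\le(\ell-1)(k+5\alpha n).
\]
From now on we consider only these $\ell$ components. In each of them we reserve $\Delta(T)$ neighbours of $u^+$. Let $Q$ consist of $u$ and the images under $\pi$ of the reserved vertices. Then $|Q|\le\alpha n$.

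The \emph{core} of a component $C$ is the set of all $v\in V(D)$ with $v^+,v^-\in V(C)$. It is disjoint from $\pi(C')$ for every other component $C'$. Each side of $C$ has at least $\delta(C)$ vertices. So on each side, at most $|\pi(C)|-\delta(C)\le k-\ell b\le(\ell-1)b$ vertices do not lie over the core. Together with \eqref{eq:small}, this shows that
\begin{equation}\label{eq:core}
\begin{gathered}
\text{every vertex of $C$ has at least $\ell b$ neighbours in $C$ that do not lie over $Q$,}\\
\text{and at least $b$ of these lie over the core of $C$.}
\end{gathered}
\end{equation}

We embed the forests in turn, each in its own component. Call a vertex of $D$ \emph{stray} if it is used for a non-root vertex of a forest and lies outside the core of the component hosting that forest. In step $i$ we choose, among the $\ell-i+1$ components not chosen so far, a component $C$ for which $\pi(C)$ contains the fewest stray vertices. We map the roots of $J_i$ to reserved vertices of $C$. We then embed the rest of $J_i$ greedily in $C$, avoiding $Q$, and using a vertex of the core whenever possible. It remains to check that this never fails.

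At the start of step $i$, all used vertices in $\pi(C)\setminus Q$ are stray, and none of them is in the core of $C$. So by \eqref{eq:core}, the first $b$ non-root vertices of $J_i$ are embedded over the core. In particular, step $i$ succeeds if $j_i\le b$, and otherwise it creates at most $j_i-b$ stray vertices.

Now let $j_i>b$, and set $g:=\ell b-j_i\ge0$. By \eqref{eq:core}, it suffices to show that $\pi(C)$ contains at most $g$ stray vertices at the start of step $i$. This is trivial for $i=1$, so let $i\ge2$. Then either $i=\ell=2$, or $\ell\ge3$ and $g\ge b$ by Lemma~\ref{lem:split}. All earlier forests have order greater than $b$, so the total number of stray vertices is at most
\[
\sum_{h<i}(j_h-b)\le(2\ell-1)b-j_i-(i-1)b=(\ell-i)b+g\le(\ell-i+1)g.
\]
If $v$ is stray, then one of $v^+,v^-$ belongs to a component chosen earlier. Hence $v$ lies in $\pi(C')$ for at most one of the $\ell-i+1$ remaining components $C'$. By the choice of $C$, the set $\pi(C)$ contains at most $g$ stray vertices. Thus every step succeeds, and $D$ contains $T$.\qed

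\end{document}
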